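\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Boundary link cobordism and\\ indefinite unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every one of Sheiham's signatures of a boundary link is a jump of the signature twisted by representations of the free group in an indefinite unitary group. Such representations, in an explicitly bounded dimension, detect all elements of infinite order in the high-dimensional boundary link cobordism groups, and twisted Witt classes detect the remaining elements.
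\end{abstract}

\tableofcontents

\section{Introduction}

There are two ways to extract signatures from a Seifert matrix of a knot. One can decompose the associated module into simple pieces and count these with signs, which gives Milnor's signatures \cite{Mi}. Or one can twist the matrix by a character of the infinite cyclic group, which gives the Levine--Tristram signature function. The first invariants are the jumps of the second \cite{Ma}, and in high dimensions either family detects all knots of infinite order in the cobordism group \cite{Le1}. Both descriptions are useful: the first gives the structure of the group, while the second gives genus bounds.

For a boundary link of $m$ components, the infinite cyclic group is replaced by the free group $F$ of rank $m$, and both constructions persist. Sheiham \cite{Sh} attached a signature to each simple self-dual representation of a certain quiver, and he proved that these detect all elements of infinite order. Levine \cite{Le2,Le3} and Friedl \cite{Fr} studied eta invariants and signatures twisted by representations $F\to U(n)$. The relation between the two families is much less clear than it is for knots. When $m\geq2$, a simple module is no longer determined by an eigenvalue, and it does not single out a representation of $F$ at which to look for a jump.

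Friedl \cite[Section 4]{Fr} conjectured that a high-dimensional $F$-link has finite order if its eta invariants vanish on a dense set of unitary representations in each dimension. He also asked whether it is enough to inspect representations up to a dimension that can be computed from the link.

We prove both statements for twisted signatures when the representations are allowed to take values in the groups $U(a,b)$. If the Seifert matrix has size $d$, then
\[
a+b\leq d(2d^2+1)
\]
suffices. We also show that each individual signature of Sheiham is a jump, just as for knots. This falls short of Friedl's conjecture as he stated it, which concerns only the compact groups $U(n)$, and we make no claim about that statement. All of our results concern boundary cobordism, not ordinary link concordance.

The method is as follows. A Cayley transform turns the twisted form into a linear pencil $T-Y$, in which $T$ comes from the link and $Y$ comes from the representation. At first $Y$ appears to have little freedom, since it must respect the decomposition of the Seifert matrix by components. However, if we add a hyperbolic summand to the coefficient space and then eliminate it, the remaining form acquires terms that are arbitrary words in the operators of the Seifert module. This lets us change the sign of the form on the multiplicity space of one simple module and nowhere else. The hyperbolic summand is the reason that the representations are indefinite.

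\subsection{Outline}

Section \ref{S: bg} recalls Seifert matrices, Seifert forms, and Sheiham's signatures, together with the two published results about them that we need.

In Section \ref{S: twisted}, we define the twisted forms and convert them to linear pencils. Proposition \ref{P: real} describes the forms that can be obtained by adding a hyperbolic summand to the coefficients.

Section \ref{S: sig} contains the main results. Theorem \ref{T: jump} identifies Sheiham's signatures with jumps, and Theorem \ref{T: detect} gives the detection of infinite order with the dimension bound.

In Section \ref{S: torsion}, we replace signatures by Witt classes over $\Q(t)$. Theorem \ref{T: witt} shows that these detect every nonzero cobordism class, including the torsion classes.

Section \ref{S: app} applies Theorem \ref{T: detect} to show that the boundary slice genus grows linearly under connected sum whenever the Seifert matrix has infinite order. Section \ref{S: proof} contains the proof of Proposition \ref{P: real}.

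\begin{remark}[Earlier work]
The closest results are those of Sheiham, Levine, and Friedl described above. The reduction of a form to simple pieces is the d\'evissage of Quebbemann, Scharlau, and Schulte \cite{QSS}, as used in \cite{Sh}. Writing a noncommutative expression as a Schur complement of a linear matrix is Higman's linearization trick \cite{Hi}; symmetric versions appear in \cite{HMV}. Klep and Vol\v{c}i\v{c} \cite{KV} showed that the set of matrix tuples at which a monic pencil is singular determines its simple constituents; see also \cite{HKV}. Theorem \ref{T: jump} can be regarded as a signed analogue of that result. Signatures with indefinite flat coefficients go back to Lusztig \cite{Lu} and Meyer \cite{Me}.
\end{remark}

\section{Background and terminology}\label{S: bg}

Fix $m\geq1$ and $q\geq1$, and let $\epsilon=(-1)^q$. Let $F$ be the free group on $t_1,\dots,t_m$. We write $\ii=\sqrt{-1}$.

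\subsection{Seifert matrices}

A link of $m$ spheres of dimension $2q-1$ in $S^{2q+1}$ is a \emph{boundary link} if its components bound disjoint Seifert surfaces $\Sigma_1,\dots,\Sigma_m$. The linking pairing on $\bigoplus_iH_q(\Sigma_i)/\text{torsion}$ is given by a \emph{Seifert matrix}. This is an integer matrix $A$ of some size $d$, divided into $m\times m$ blocks, such that
\[
J=A+\epsilon A^{\mathsf T}
\]
is block diagonal and unimodular. A subspace of $\Q^d$ is \emph{graded} if it is the sum of its intersections with the $m$ blocks. The matrix $A$ is \emph{metabolic} if its bilinear form vanishes on a graded subspace of dimension $d/2$. Seifert matrices modulo metabolic ones form an abelian group $G(m,\epsilon)$ under block sum. We write $nA$ for the block sum of $n$ copies of $A$.

For $q\geq2$, the cobordism classes of links with chosen disjoint Seifert surfaces form a group $C_{2q-1}(F)$, the cobordism group of $F$-links.

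\begin{theorem}[Ko \cite{Ko}, Mio \cite{Mio}]\label{T: Ko}
A Seifert matrix represents zero in $G(m,\epsilon)$ if and only if it is metabolic. For $q\geq2$, taking Seifert matrices gives an injective homomorphism $C_{2q-1}(F)\to G(m,\epsilon)$.
\end{theorem}

We may therefore state our results in terms of matrices.

\subsection{Seifert forms}

Let $k$ be $\Q$ or $\Q(t)$ with the trivial involution, or $\C$ with complex conjugation. A \emph{form space} is a finite-dimensional $k$-vector space with a nondegenerate form $\langle\ ,\ \rangle$. In the first two cases the form is symmetric or alternating. Over $\C$ it is hermitian, conjugate-linear in the first variable, and possibly indefinite. Adjoints are denoted by $*$, and tensor products carry the product form. If $\omega$ is an endomorphism of a form space, $[\omega]$ denotes the form $(u,v)\mapsto\langle u,\omega v\rangle$.

A subspace $X$ is \emph{isotropic} if $X\subset X^\perp$, and it is a \emph{lagrangian} if $X=X^\perp$. We use two standard facts about an isotropic subspace $X$ for a nondegenerate form. Over $\C$, the induced form on $X^\perp/X$ has the same signature as the original one. Over any of our fields, if $L$ is a lagrangian, then the image of $L\cap X^\perp$ is a lagrangian of $X^\perp/X$.

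A \emph{Seifert module} is a finite-dimensional vector space $V$ with an endomorphism $T$ and idempotents $\pi_1,\dots,\pi_m$ such that $\sum\pi_i=1$ and $\pi_i\pi_j=0$ for $i\neq j$. Let $\mc A(V)\subset\End_k(V)$ be the algebra generated by these operators. A \emph{Seifert form} is a Seifert module that is also a form space, with
\[
\pi_i^*=\pi_i,\qquad T^*=-T.
\]
For a Seifert module $M$, let $\Hyp(M)$ be the sum of $M$ and its conjugate dual, with the hyperbolic form of the required symmetry. The operators on the dual are determined by the displayed conditions.

We call a Seifert module \emph{trivial} if it is one-dimensional and $T=\pm1$. There are $2m$ trivial modules, and none of them carries a Seifert form.

A Seifert matrix $A$ gives a Seifert form $V_\Q(A)$ on $\Q^d$. The $\pi_i$ are the block projections, and
\[
\langle x,y\rangle=x^{\mathsf T}Jy,\qquad T=J^{-1}(A-\epsilon A^{\mathsf T}).
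\]
Then $2A=J(1+T)$ and $2\epsilon A^{\mathsf T}=J(1-T)$. It follows that $A$ is metabolic exactly when $V_\Q(A)$ has a lagrangian submodule. The same operators on $\C^d$, with the hermitian form $\sqrt\epsilon\,\bar x^{\mathsf T}Jy$, give a Seifert form $V_\C(A)$. Here $\sqrt\epsilon$ is $1$ or $\ii$.

A Seifert form is \emph{anisotropic} if it has no nonzero isotropic submodule. If $I$ is a maximal isotropic submodule of $V$, then $V_0=I^\perp/I$ is anisotropic, and we call it an \emph{anisotropic reduction} of $V$. Every submodule $W$ of $V_0$ satisfies $W\cap W^\perp=0$. Hence $V_0$ is an orthogonal sum of simple Seifert forms.

\subsection{Sheiham's signatures}

Let $S$ be a simple Seifert form over $\C$. By Schur's lemma, any Seifert form on the same module is isomorphic to $S$ or to $-S$. Write an anisotropic reduction of $V_\C(A)$ as an orthogonal sum of simple forms, and let $\sigma_S(A)$ be the number of summands isomorphic to $S$ minus the number isomorphic to $-S$.

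\begin{theorem}[Sheiham \cite{Sh}]\label{T: Sh}
Each $\sigma_S$ is a well-defined homomorphism on $G(m,\epsilon)$. An element has finite order if and only if all of the $\sigma_S$ vanish on it.
\end{theorem}

\section{Twisted forms}\label{S: twisted}

\subsection{The form and its signature}

Let $N$ be a form space, and let $\rho$ be a representation of $F$ by isometries of $N$. For a Seifert module $V$, define operators on $V\otimes N$ by
\[
z=\sum_i\pi_i\otimes\rho(t_i),\qquad
H_\rho=\tfrac12\big((1+T)+z(1-T)\big)(1-z^{-1}).
\]
Here and below we write $T$ for $T\otimes1$. We say that $\rho$ is \emph{nonsingular} for $V$ if $H_\rho$ is invertible. If $V$ is a Seifert form, then $z^*=z^{-1}$ and
\[
2H_\rho=(z-z^{-1})+(1-z)T(1-z)^*,
\]
so $H_\rho$ is skew-adjoint. We call $[H_\rho]$ the \emph{twisted form}.

Over $\C$, the \emph{twisted signature} $\sigma_\rho(V)$ is the signature of the hermitian form $[-\ii H_\rho]$. We put $\sigma_\rho(A)=\sigma_\rho(V_\C(A))$. If $N$ has Gram matrix $G$, this is the signature of the matrix
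\[
-\ii\sqrt\epsilon\,(1\otimes G)\,(A+\epsilon zA^{\mathsf T})(1-z^{-1}).
\]
For $G=1$, this is the matrix used in \cite[Section 4]{Fr}, up to the choice of a square root of $-\epsilon$. Friedl shows there that its signature equals the eta invariant when $q$ is odd, and differs from it by an explicit term depending on the eigenvalues of the $\rho(t_i)$ when $q$ is even.

\begin{lemma}\label{L: reduce}
A representation $\rho$ is nonsingular for $V$ if and only if it is nonsingular for every composition factor of $V$. Suppose that this holds, that $V$ is a Seifert form, and that $I\subset V$ is an isotropic submodule. Then $I\otimes N$ is isotropic for $[H_\rho]$, its orthogonal complement is $I^\perp\otimes N$, and the induced form on the quotient is the twisted form of $I^\perp/I$. In particular, over $\C$ we have $\sigma_\rho(V)=\sigma_\rho(I^\perp/I)$.
\end{lemma}

\begin{proof}
The operator $H_\rho$ preserves $W\otimes N$ for every submodule $W$, which gives the first statement. If $H_\rho$ is invertible, it maps $I\otimes N$ onto itself. So the orthogonal complement of $I\otimes N$ for $[H_\rho]$ is its orthogonal complement for the product form, namely $I^\perp\otimes N$. The remaining statements follow.
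\end{proof}

\subsection{Linear pencils}

Let $Y_1,\dots,Y_m$ be skew-adjoint endomorphisms of $N$, and put $Y=\sum_i\pi_i\otimes Y_i$. If all of the operators $Y_i\pm1$ are invertible, then
\[
\rho(t_i)=(Y_i+1)(Y_i-1)^{-1}
\]
defines a representation by isometries, the \emph{Cayley transform} of $(Y_i)$. This invertibility condition says exactly that $T-Y$ is invertible on $M\otimes N$ for each trivial module $M$.

\begin{lemma}\label{L: cayley}
If $\rho$ is the Cayley transform of $(Y_i)$, then
\[
H_\rho=2(1-Y)^{-1}(T-Y)(1+Y)^{-1}.
\]
So $\rho$ is nonsingular for $V$ exactly when $T-Y$ is invertible on $V\otimes N$. For a Seifert form $V$, the map $(1+Y)^{-1}$ is an isometry from $[H_\rho]$ to $[2(T-Y)]$.
\end{lemma}

\begin{proof}
We have $z=(Y-1)^{-1}(Y+1)$, so $1-z^{-1}=2(1+Y)^{-1}$. Also
\[
(Y-1)(1+T)+(Y+1)(1-T)=2(Y-T).
\]
This gives the formula. The adjoint of $(1+Y)^{-1}$ is $(1-Y)^{-1}$.
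\end{proof}

\subsection{Enlarging the coefficient space}

Fix $c\in k$ with $\bar c=c$. If $V$ is a Seifert form on which $T-c$ is invertible, put $R=(T-c)^{-1}$. For a nonempty word $w=i_1i_2\cdots i_j$ in the letters $1,\dots,m$, put
\[
w_V=R\pi_{i_1}R\pi_{i_2}\cdots R\pi_{i_j}\in\mc A(V).
\]
A finite set $\mc W$ of nonempty words is \emph{closed} if deleting the first letter of any member of length at least two gives another member.

Let $N_0$ be a form space. For a family $r=(r_w)_{w\in\mc W}$ in $\End_k(N_0)$, define a skew-adjoint operator on $V\otimes N_0$ by
\[
\Omega_V(r)=T-\theta+\theta^*,\qquad\text{where }\ \theta=\sum_{w\in\mc W}w_V\otimes r_w.
\]

In Section \ref{S: torsion}, we will need to keep track of an algebra $E$ acting on $N_0$, with image closed under adjoints. In Section \ref{S: sig}, the reader should take $E=\C$.

\begin{proposition}\label{P: real}
Let $\mc W$ be closed. There is a form space $N$ of dimension $(2|\mc W|+1)\dim N_0$, and there are skew-adjoint endomorphisms $Y_i(r)$ of $N$, with the following properties.
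\begin{enumerate}
\item The $Y_i(r)$ are affine functions of $r$ over the fixed field of the involution.
\item For every Seifert form $V$ on which $T-c$ is invertible, the form $[T-Y(r)]$ on $V\otimes N$ is isometric to the orthogonal sum of $[\Omega_V(r)]$ and a nondegenerate form that has a lagrangian and does not depend on $r$.
\item The algebra $E$ acts on $N$ with image closed under adjoints. If the $r_w$ are $E$-linear, so are the $Y_i(r)$ and the isometry in (2).
\end{enumerate}
\end{proposition}

The proof is given in Section \ref{S: proof}. The next lemma says which operators $\Omega_V(r)$ occur.

\begin{lemma}\label{L: span}
Suppose that $T-c$ is invertible on the Seifert form $V$. There is a closed set $\mc W_0$ of exactly $\dim\mc A(V)$ words, each of length at most $\dim\mc A(V)$, such that the $w_V$ form a basis of $\mc A(V)$. If $\mc W\supset\mc W_0$, then every skew-adjoint element of $\mc A(V)\otimes\End_E(N_0)$ equals $\Omega_V(r)$ for some $E$-linear family $r$.
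\end{lemma}

\begin{proof}
The span of all the $w_V$ is closed under multiplication and contains $R=\sum_iR\pi_i$. Since $R$ is invertible, both $1$ and $R^{-1}$ are polynomials in $R$ without constant term. So this span contains $T$ and the $\pi_i$, and it equals $\mc A(V)$.

Let $\mc A_j$ be the span of the $w_V$ with $w$ of length at most $j$. Choose one-letter words giving a basis of $\mc A_1$. Suppose that a closed set of words gives a basis of $\mc A_j$. Since
\[
\mc A_{j+1}=\mc A_j+\sum_iR\pi_i\mc A_j,
\]
we can extend it to a basis of $\mc A_{j+1}$ by adding words $iw$ with $w$ already in the set. The enlarged set is closed. This process ends with the required set $\mc W_0$. A closed set containing a word of length $j$ has at least $j$ members, which gives the length bound.

If $\omega$ is skew-adjoint and lies in $\mc A(V)\otimes\End_E(N_0)$, choose $r$ so that $\theta=(T-\omega)/2$. Then $\theta^*=-\theta$, and $\Omega_V(r)=\omega$.
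\end{proof}

\section{Signatures}\label{S: sig}

The coefficient space that detects a simple Seifert form $S$ is built from $S$ itself. Let $N_S$ be the dual vector space of $S$, with the form
\[
\big\langle\,\langle s,\cdot\rangle,\langle s',\cdot\rangle\,\big\rangle=\overline{\langle s,s'\rangle}.
\]
If $V$ has the same symmetry as $S$, then the product form on $V\otimes N_S=\Hom_k(S,V)$ is
\begin{equation}\label{E: trace}
\langle f,g\rangle=\tr(f^*g),
\end{equation}
as one checks on maps of rank one.

For the rest of this section, $k=\C$. The identity map in $S\otimes N_S=\End_\C(S)$ has square $\dim S>0$ for the form \eqref{E: trace}. Let $e_S$ be the orthogonal projection onto the line that it spans.

If $V$ is a semisimple Seifert module whose distinct simple constituents are $S_1,\dots,S_l$, then the density theorem gives
\begin{equation}\label{E: density}
\mc A(V)=\prod_j\End_\C(S_j).
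\end{equation}
In particular, $e_S\in\mc A(S)\otimes\End_\C(N_S)$.

\subsection{Sheiham's signatures as jumps}

\begin{theorem}\label{T: jump}
Let $S$ be a simple Seifert form over $\C$, and let $d\geq1$. There are integers $a,b$ and a real analytic path of representations $\rho_\tau:F\to U(a,b)$, defined for $\tau$ near $0$, with the following property. For every Seifert matrix $A$ of size at most $d$ and all sufficiently small $\tau>0$, the representations $\rho_{\pm\tau}$ are nonsingular for $A$, and
\[
\sigma_{\rho_\tau}(A)-\sigma_{\rho_{-\tau}}(A)=2\sigma_S(A).
\]
\end{theorem}

The path depends only on $S$ and $d$. How small $\tau$ must be depends on $A$.

\begin{proof}
Let $\mc S$ consist of the isomorphism classes, other than that of $S$, of the trivial modules and of the composition factors of the modules $V_\C(A)$ with $A$ of size at most $d$. This set is countable. So we can choose a real number $c$ such that $T-c$ is invertible on $S$ and on $\Hyp(M)$ for every $M\in\mc S$.

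Let $\ell=(\dim S)^2+2d^2$, and let $\mc W$ consist of all nonempty words of length at most $\ell$. Apply Proposition \ref{P: real} with $N_0=N_S$, and let $(a,b)$ be the type of the resulting hermitian space $N$. Let $\mc R$ be the real affine space of families $r$ such that
\[
\Omega_S(r)=\ii(1-e_S).
\]

Fix $M\in\mc S$, and consider the semisimple Seifert form $S\perp\Hyp(M)$. The module $S$ is self-dual, so it is isomorphic to neither $M$ nor its dual. By \eqref{E: density},
\[
\mc A(S\perp\Hyp(M))=\mc A(S)\times\mc A(\Hyp(M)),
\]
and this algebra has dimension at most $\ell$. Lemma \ref{L: span} therefore gives a point $r\in\mc R$ with $\Omega_{\Hyp(M)}(r)=\ii$. Thus $\mc R$ is nonempty, and $\det\Omega_{\Hyp(M)}(r)$ is a nonzero polynomial function on $\mc R$.

A real affine space is not a countable union of proper algebraic subsets. Hence there is an $r_0\in\mc R$ at which all of these determinants are nonzero. By Proposition \ref{P: real}, the operator $T-Y(r_0)$ is invertible on $M\otimes N$ for every $M\in\mc S$.

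Use Lemma \ref{L: span} again to choose $r_1$ with $\Omega_S(r_1)=\ii$, and put $r_\tau=(1-\tau)r_0+\tau r_1$. Then
\begin{equation}\label{E: path}
-\ii\,\Omega_S(r_\tau)=1-e_S+\tau e_S.
\end{equation}
Since $\mc S$ contains the trivial modules, the Cayley transform $\rho_\tau$ of $(Y_i(r_\tau))$ is defined for $\tau$ near $0$. It depends analytically on $\tau$.

Now let $A$ have size at most $d$. By \eqref{E: path}, $\rho_\tau$ is nonsingular for $S$ when $\tau\neq0$. For each of the finitely many other composition factors of $V_\C(A)$, it is nonsingular on a whole neighborhood of $\tau=0$. By Lemma \ref{L: reduce}, $\rho_\tau$ is nonsingular for $A$ when $\tau\neq0$ is small, and its signature can be computed on an anisotropic reduction.

Write that reduction as an orthogonal sum of simple forms. A summand whose module is not isomorphic to $S$ contributes a signature that is constant near $\tau=0$. By Lemma \ref{L: cayley} and Proposition \ref{P: real}, a summand $\pm S$ contributes $\pm$ the signature of $[1-e_S+\tau e_S]$. The image of $e_S$ is a positive line, so the latter signature increases by $2$ as $\tau$ passes through $0$. Adding the contributions proves the formula.
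\end{proof}

\subsection{Elements of infinite order}

If we are interested in only one Seifert matrix, we can use a much smaller set of words.

\begin{theorem}\label{T: detect}
For a Seifert matrix $A$ of size $d$, the following are equivalent.
\begin{enumerate}
\item $A$ has finite order in $G(m,\epsilon)$.
\item $\sigma_\rho(A)=0$ for all $a,b$ and all nonsingular $\rho:F\to U(a,b)$.
\item Whenever $a+b\leq d(2d^2+1)$, the signature $\sigma_\rho(A)$ vanishes on a dense set of representations $\rho:F\to U(a,b)$.
\end{enumerate}
If $q\geq2$ and $A$ is a Seifert matrix of an $F$-link, these conditions hold exactly when the link has finite order in $C_{2q-1}(F)$.
\end{theorem}

\begin{proof}
If $A$ has order $n$, then $nA$ is metabolic by Theorem \ref{T: Ko}. Lemma \ref{L: reduce} gives $n\sigma_\rho(A)=0$ for nonsingular $\rho$. So (1) implies (2).

The function $\det H_\rho$ is real analytic on the connected manifold $U(a,b)^m$. It is nonzero at the Cayley transform of $Y_1=\dots=Y_m=\ii\lambda$ for large real $\lambda$. So the nonsingular representations form a dense open set, and $\sigma_\rho(A)$ is locally constant on that set. In particular, (2) implies (3).

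Suppose that $A$ has infinite order. To contradict (3), it now suffices to find one nonsingular representation of dimension at most $d(2d^2+1)$ with nonzero signature.

Let $V_0$ be an anisotropic reduction of $V_\C(A)$. By Theorem \ref{T: Sh}, there is an $S$ with $\sigma_S(A)\neq0$. Using \eqref{E: density}, let $e\in\mc A(V_0)\otimes\End_\C(N_S)$ have component $e_S$ at $S$ and component zero at the other constituents. Then $e$ is a self-adjoint idempotent of $V_0\otimes N_S$ whose image has signature $\sigma_S(A)$. The signatures of the nondegenerate forms $[1]$ and $[1-2e]$ thus differ by $2\sigma_S(A)$. Choose $Q\in\{1,\,1-2e\}$ so that $[Q]$ has nonzero signature.

Choose a real $c$ that is not an eigenvalue of $T$ on $V_0$. By Lemma \ref{L: span}, we have $\ii Q=\Omega_{V_0}(r)$ for a family $r$ indexed by a closed set of at most $d^2$ words. Proposition \ref{P: real} gives a hermitian space $N$ with
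\[
\dim N\leq(2d^2+1)\dim S\leq d(2d^2+1),
\]
and skew-adjoint $Y_i$ such that $[-\ii(T-Y)]$ is nondegenerate on $V_0\otimes N$ with nonzero signature.

This last property persists under small changes of the $Y_i$. The determinants of the $Y_i\pm1$, and of $T-Y$ on $V_\C(A)\otimes N$, are polynomial functions on the real vector space of skew-adjoint tuples. None of them is identically zero, as we see by taking $Y_i=\ii\lambda$ again. After a small change, we may assume that they are all nonzero. The Cayley transform $\rho$ is then defined and nonsingular for $A$. By Lemmas \ref{L: reduce} and \ref{L: cayley}, $\sigma_\rho(A)=\sigma_\rho(V_0)\neq0$.

The final statement follows from Theorem \ref{T: Ko}.
\end{proof}

\section{Torsion classes}\label{S: torsion}

Signatures cannot detect elements of finite order. To find these, we work with simple forms over $\Q$ and retain the action of their endomorphism algebras.

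A \emph{coefficient system} consists of
\begin{itemize}
\item a form space $N$ over $\Q(t)$,
\item a finite-dimensional division algebra $E$ over $\Q$, acting $\Q(t)$-linearly on $N$ with image closed under adjoints, and
\item a representation $\rho$ of $F$ by $E$-linear isometries of $N$.
\end{itemize}
The algebra $E$ then acts on $V_\Q(A)\otimes_\Q N$. We say that the twisted form is \emph{$E$-metabolic} if it has an $E$-invariant lagrangian.

\begin{lemma}\label{L: K}
Let $V=V_0\perp V_1$ be a semisimple Seifert form over $\Q$, with $V_0$ anisotropic. Let $S$ be a simple orthogonal summand of $V_0$ whose module does not occur in $V_1$. Let $E$ be the division algebra of module endomorphisms of $S$, acting on $N_S$ by precomposition. Let $K\subset V\otimes N_S$ be the space of module homomorphisms $S\to V$.
\begin{enumerate}
\item If $0\neq f\in K$, then $f^*f$ is a nonzero element of $E$.
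\item $K$ is nondegenerate, and the orthogonal projection $e$ onto $K$ lies in $\mc A(V)\otimes\End_E(N_S)$.
\item Let $\kappa$ be the form on $K$, extended to $\Q(t)$. Then $t\kappa\perp-\kappa$ has no nonzero $E$-invariant isotropic subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjoint of a module homomorphism is a module homomorphism, so $f^*f\in E$. If $f^*f=0$, then $f(S)$ is an isotropic submodule of $V_0$, so $f=0$. This proves (1).

For $f\neq0$ in $K$, formula \eqref{E: trace} gives $\langle f,f(f^*f)^{-1}\rangle=\dim S$. So $K$ is nondegenerate. Let $D$ be the algebra of module endomorphisms of $V$. Both $D$ and $E$ preserve $K$, and both are closed under adjoints, so they also preserve $K^\perp$. Hence $e$ commutes with both. Since $V$ is semisimple, the commutant of $D$ in $\End_\Q(V)$ is $\mc A(V)$. The joint commutant of $D$ and $E$ on $V\otimes N_S$ is therefore $\mc A(V)\otimes\End_E(N_S)$. This proves (2).

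Suppose that $(f,g)$ lies in an $E$-invariant isotropic subspace for $t\kappa\perp-\kappa$. Then
\[
\tr\big((tf^*f-g^*g)u\big)=0\qquad\text{for all }u\in E.
\]
The trace pairing on $E$ is nondegenerate, so $tf^*f=g^*g$. Expand $f$ and $g$ as Laurent series in $t$. By (1), applied to the lowest coefficients, the left side has odd order unless $f=0$, and the right side has even order unless $g=0$. Thus $f=g=0$.
\end{proof}

\begin{theorem}\label{T: witt}
A Seifert matrix $A$ is metabolic if and only if its twisted form is $E$-metabolic for every coefficient system $(N,E,\rho)$ that is nonsingular for $A$. For $q\geq2$, this condition therefore characterizes the zero element of $C_{2q-1}(F)$.
\end{theorem}

\begin{proof}
If $I$ is a lagrangian submodule of $V_\Q(A)$, then $I\otimes N$ is an $E$-invariant lagrangian by Lemma \ref{L: reduce}.

Conversely, suppose that $A$ is not metabolic. An anisotropic reduction $V_0$ of $V_\Q(A)$ is then nonzero. Let $S$ be a simple orthogonal summand of $V_0$. Among the trivial modules and the composition factors of $V_\Q(A)$, take those that do not occur in $V_0$, and let $M$ be their direct sum. Put
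\[
V=V_0\perp\Hyp(M).
\]
Since $S$ is self-dual, it does not occur in $\Hyp(M)$. So Lemma \ref{L: K} applies, and we use its notation. Note that $K\neq0$.

Let $\Lambda=\Q(t)^2$ with the standard alternating form. For $j=1,2$, define $p_j\in\End(\Lambda)$ by $\langle x,p_jy\rangle=x_jy_j$. These forms are symmetric, so the $p_j$ are skew-adjoint. Extend scalars to $\Q(t)$, and put $N_0=N_S\otimes\Lambda$. For $\alpha\in\{1,t\}$, the operator
\[
\omega_\alpha=(1-e+\alpha e)\otimes p_1+1\otimes p_2
\]
on $V\otimes N_0$ is skew-adjoint and lies in $\mc A(V)\otimes\End_E(N_0)$. Its form is the orthogonal sum of the two forms $[1-e+\alpha e]$ and $[1]$ on $V\otimes N_S$. In particular, $\omega_\alpha$ is invertible.

Choose $c\in\Q$ with $T-c$ invertible on $V$. By Lemma \ref{L: span} and Proposition \ref{P: real}, there are $E$-linear families $r_\alpha$ with $\Omega_V(r_\alpha)=\omega_\alpha$, and the operators $T-Y(r_\alpha)$ are invertible on $V\otimes N$. The space $N$ is the same for both values of $\alpha$. Every trivial module and every composition factor of $V_\Q(A)$ occurs in $V$. So the Cayley transforms $\rho_1$ and $\rho_t$ are defined, and they give coefficient systems that are nonsingular for $A$.

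Suppose that both twisted forms of $A$ are $E$-metabolic. By Lemmas \ref{L: reduce} and \ref{L: cayley}, so are both forms $[T-Y(r_\alpha)]$ on $V_0\otimes N$. The operator $\Omega_{V_0}(r_\alpha)$ is the restriction of $\omega_\alpha$, and $K\subset V_0\otimes N_S$. By Proposition \ref{P: real}, these two forms are therefore $E$-linearly isometric to
\[
\xi\perp\kappa\qquad\text{and}\qquad\xi\perp t\kappa
\]
for one and the same nondegenerate form $\xi$. Hence
\[
(\xi\perp t\kappa)\perp-(\xi\perp\kappa)
\]
is $E$-metabolic. The diagonal in $\xi\perp-\xi$ is an $E$-invariant isotropic subspace. Reducing by it, we find that $t\kappa\perp-\kappa$ is $E$-metabolic. This contradicts Lemma \ref{L: K}(3).
\end{proof}

\section{An application to genus bounds}\label{S: app}

Sheiham's signatures are defined through submodules, whereas a surface of positive genus in the ball produces only a subspace on which the Seifert pairing vanishes. Twisted signatures restrict such subspaces directly.

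In analogy with Taylor's invariant of knots \cite{Ta}, define
\[
\delta(A)=d-2\max_W\dim W,
\]
where $W$ ranges over the graded subspaces of $\Q^d$ on which the bilinear form $A$ vanishes. Then $\delta(A)\geq0$, with equality exactly when $A$ is metabolic. Since $\delta$ is subadditive under block sum, the limit of $\delta(nA)/n$ exists. Compare the stable $4$-genus of knots \cite{Li}.

\begin{proposition}\label{P: genus}
If $\rho:F\to U(a,b)$ is nonsingular for $A$, then
\[
|\sigma_\rho(A)|\leq(a+b)\,\delta(A).
\]
\end{proposition}

\begin{proof}
Let $N$ be the representation space, and let $W$ be as above, with scalars extended to $\C$. The forms $[1+T]$ and $[1-T]$ vanish on $W\otimes N$. This subspace is preserved by $z$ and by $z^*=z^{-1}$, because $W$ is graded. So it is isotropic for $[H_\rho]$. That form is nondegenerate of dimension $d(a+b)$, and hence
\[
2(a+b)\dim W\leq d(a+b)-|\sigma_\rho(A)|.\qedhere
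\]
\end{proof}

\begin{corollary}\label{C: stable}
If a Seifert matrix $A$ of size $d$ has infinite order, then for all $n\geq1$,
\[
\delta(nA)\geq\frac{n}{d(2d^2+1)}.
\]
Thus $\lim_n\delta(nA)/n=0$ if and only if $A$ has finite order.
\end{corollary}

\begin{proof}
By Theorem \ref{T: detect} and the density of the nonsingular representations, there is a nonsingular $\rho$ of dimension at most $d(2d^2+1)$ with $|\sigma_\rho(A)|\geq1$. Apply Proposition \ref{P: genus} to $nA$. If instead $A$ has finite order, then $\delta(nA)=0$ for infinitely many $n$.
\end{proof}

To interpret this for classical links, let $q=1$, and let $L$ be a boundary link with connected disjoint Seifert surfaces $\Sigma_i$. Define the \emph{boundary slice genus} $g(L,\Sigma)$ to be the least total genus of disjoint connected oriented surfaces $G_i\subset D^4$, with $\partial G_i=\partial\Sigma_i$, such that the closed surfaces $\Sigma_i\cup G_i$ bound disjoint smoothly embedded oriented $3$-manifolds $X_i\subset D^4$.

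\begin{corollary}
Let $A$ be a Seifert matrix of size $d$ and infinite order in $G(m,-1)$. If $(L_n,\Sigma_n)$ has Seifert matrix $nA$, then
\[
g(L_n,\Sigma_n)\geq\frac{n}{2d(2d^2+1)}.
\]
\end{corollary}

\begin{proof}
By Corollary \ref{C: stable}, it suffices to show that $\delta(B)\leq2g(L,\Sigma)$ for any pair $(L,\Sigma)$ with Seifert matrix $B$. Let $d_i=\dim H_1(\Sigma_i;\Q)$, and let $g_i$ be the genus of $G_i$. By duality, the kernel of $H_1(\partial X_i;\Q)\to H_1(X_i;\Q)$ has dimension $d_i/2+g_i$. The subspace $H_1(\Sigma_i;\Q)$ has codimension $2g_i$, so it meets this kernel in a subspace $W_i$ of dimension at least $d_i/2-g_i$.

A class in $W_i$ bounds a rational chain in $X_i$. The push-off of a class in $W_j$ bounds a rational chain in a parallel copy of $X_j$, which is disjoint from $X_i$. So the Seifert pairing vanishes on $\bigoplus_iW_i$, and $\delta(B)\leq2\sum_ig_i$.
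\end{proof}

\section{Construction of the coefficient space}\label{S: proof}

\begin{proof}[Proof of Proposition \ref{P: real}]
Let $P$ be the orthogonal sum of copies of $N_0$ indexed by $\mc W$. For a word $w$, let $\iota_w:N_0\to P$ be the inclusion of the corresponding copy if $w\in\mc W$, and let $\iota_w=0$ otherwise. Define
\[
B_i:N_0\to P,\qquad n_i:P\to P,\qquad C:P\to N_0
\]
by
\[
B_i=\iota_i,\qquad n_i\iota_w=\iota_{iw},\qquad C\iota_w=r_w\qquad(w\in\mc W).
\]
Only $C$ depends on $r$.

Let $P'$ be a second copy of $P$. Put $N=N_0\oplus P\oplus P'$, with the form
\[
\langle(x,u,u'),(y,v,v')\rangle=\langle x,y\rangle+\langle u,v'\rangle+\langle u',v\rangle.
\]
This is nondegenerate and has the same symmetry as the form on $N_0$. Define
\[
Y_i(r)=
\begin{pmatrix}
0&C&-B_i^*\\
B_i&c+n_i&0\\
-C^*&0&-c-n_i^*
\end{pmatrix},
\]
where the adjoints refer to the forms on $N_0$ and $P$. Since $\bar c=c$, substitution in the formula for the form on $N$ shows that $Y_i(r)$ is skew-adjoint. Property (1) is clear.

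Now let $V$ be a Seifert form on which $T-c$ is invertible. Put
\[
B=\sum_i\pi_i\otimes B_i,\qquad n=\sum_i\pi_i\otimes n_i,\qquad D=T-c-n,
\]
and write $C$ for $1\otimes C$. Since $D^*=-T-c-n^*$ on $V\otimes P$, we have
\begin{equation}\label{E: block}
T-Y(r)=
\begin{pmatrix}
T&-C&B^*\\
-B&D&0\\
C^*&0&-D^*
\end{pmatrix}.
\end{equation}
The operator $Rn$ increases the length of the indexing word, so it is nilpotent. Hence $D=(T-c)(1-Rn)$ is invertible.

Let $\Psi=\sum_{w\in\mc W}w_V\otimes\iota_w$. Since $\mc W$ is closed, each of its members is either a single letter $i$ or has the form $iw$ with $w\in\mc W$. In the first case $(T-c)i_V=\pi_i$, and in the second $(T-c)(iw)_V=\pi_iw_V$. It follows that
\[
(T-c)\Psi=B+n\Psi.
\]
Thus $D^{-1}B=\Psi$, and
\[
CD^{-1}B=\sum_{w\in\mc W}w_V\otimes r_w=\theta.
\]

Consider the subspace $Z=V\otimes(P\oplus P')$. By \eqref{E: block}, the restriction of $[T-Y(r)]$ to $Z$ is
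\[
\big((u,u'),(v,v')\big)\longmapsto\langle u',Dv\rangle-\langle u,D^*v'\rangle.
\]
This form is nondegenerate, does not depend on $r$, and has the lagrangian $V\otimes P$.

The orthogonal complement of $Z$ for $[T-Y(r)]$ consists of the vectors annihilated by the last two rows of \eqref{E: block}. These are the vectors
\[
\hat x=\big(x,\ D^{-1}Bx,\ (D^*)^{-1}C^*x\big),\qquad x\in V\otimes N_0.
\]
Applying the first row of \eqref{E: block} to $\hat y$ gives
\[
\big(T-CD^{-1}B+B^*(D^*)^{-1}C^*\big)y=(T-\theta+\theta^*)y.
\]
Therefore $\langle\hat x,(T-Y(r))\hat y\rangle=\langle x,\Omega_V(r)y\rangle$, which proves (2).

Finally, let $E$ act diagonally on the copies of $N_0$ in $N$. Its image is closed under adjoints, and the adjoint of an $E$-linear map is $E$-linear. If the $r_w$ are $E$-linear, then so are all of the maps constructed above. This proves (3).
\end{proof}

\end{document}
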